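\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ad}{ad}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}

\title{Non-tempered Borel Anosov subgroups\\ of $\SL_3(\C)$ and the other groups of type $A_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kim, Minsky and Oh conjectured that $L^2(\Delta\backslash G)$ is tempered for every Borel Anosov subgroup $\Delta$ of a higher rank semisimple Lie group $G$. Lutsko, Weich and Wolf proved this except when the restricted root system is $A_2$. We show that the conjecture fails for each of the four excluded groups. The main case is $\SL_3(\C)$, where the familiar examples lie exactly on the threshold. There we construct a Zariski dense counterexample, the free product of two copies of a convex cocompact Kleinian group placed in overlapping $2\times2$ blocks. The same construction works in $\SL_3(\R)$. In $\SL_3(\mathbb H)$ and $E_{6(-26)}$, lattices of rank one subgroups suffice. The proof uses right-angled reflection groups, the Dirichlet principle in a long tube, and a pair of cones exchanged by the two blocks.
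\end{abstract}

\noindent\textit{MSC subject classifications.} Primary 22E40; secondary 22E46, 30F40, 20F55.

\noindent\textit{Keywords.} Anosov subgroup, critical exponent, Green function, growth indicator, reflection group, tempered representation.

\tableofcontents

\section{Introduction}

\subsection{The temperedness conjecture}

Let $G$ be a connected semisimple real Lie group with finite center. Denote by $\mu$ its Cartan projection and by $\rho$ the half sum of its positive restricted roots, counted with multiplicity. The growth of a discrete subgroup $\Delta<G$ is measured by
\begin{equation}\label{delta}
\delta(\Delta)=\inf\Big\{t>0:\ \sum_{g\in\Delta}e^{-t\rho(\mu(g))}<\infty\Big\}.
\end{equation}
Always $\delta(\Delta)\le2$, with equality for lattices. We ask whether a Borel Anosov subgroup in higher rank can have $\delta(\Delta)>1$.\smallskip

\noindent\textbf{Motivation.} The value $1$ is a threshold for harmonic analysis on $\Delta\backslash G$. The representation $L^2(\Delta\backslash G)$ is tempered, that is, weakly contained in $L^2(G)$, exactly when $\delta(\Delta)\le1$. In rank one this goes back to Elstrodt, Patterson, \citet{S87} and \citet{C90}. In higher rank it is due to \citet{EO23} for Zariski dense Borel Anosov subgroups, and to \citet{LWW24} in general.

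Anosov subgroups, introduced by \citet{L06} and \citet{GW12}, are the higher rank counterpart of convex cocompact groups. A convex cocompact Kleinian group can have $\delta$ arbitrarily close to $2$. Borel Anosov subgroups in higher rank were expected to be much thinner. Supported by the case of Hitchin subgroups, which rests on \citet{PS17}, \citet{KMO24} proposed the following statement.
\begin{quote}
\textit{If $G$ has real rank at least two and $\Delta<G$ is Borel Anosov, then $\delta(\Delta)\le1$.}
\end{quote}

\noindent\textbf{Known cases.} \citet{LWW24} proved the conjecture for all $G$ not locally isomorphic to one of
\begin{equation}\label{four}
\SL_3(\R),\qquad \SL_3(\C),\qquad \SL_3(\mathbb H),\qquad E_{6(-26)},
\end{equation}
and left these open. They are the simple groups with restricted root system $A_2$. Their root multiplicities are $1$, $2$, $4$ and $8$.

Non-tempered subgroups of infinite covolume are scarce in higher rank. Lattices of large proper subgroups provide some, by the criterion of \citet{BK15}. The first Zariski dense ones in a simple group were found by \citet{FO24}, who deformed lattices of $\SO(k,1)$ inside $\SO(k,2)$, $k\ge3$. These are Anosov with respect to only one of the two simple roots.

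\subsection{Overview of the results}

We show that the conjecture is false for all four groups in (\ref{four}). So it holds for a simple group of higher rank if and only if the restricted root system is not $A_2$. In $\SL_3(\R)$ and $\SL_3(\C)$ the counterexamples are Zariski dense. In the other two groups they are not, and they come from a short computation.\smallskip

\noindent\textbf{Two overlapping blocks.} Let $\F$ be $\R$ or $\C$, and let $n=\dim_\R\F$. We place one copy of a group $\Gamma<\SL_2(\F)$ in the upper left block of $\SL_3(\F)$ and another in the lower right block. Under suitable bounds on the entries of $\Gamma$, the two copies generate a Borel Anosov free product. The norm of a word is then close to the product of the central entries of its letters. It follows that $\delta>1$ once the sum of $|ad|^{-n}$ over the nontrivial elements of $\Gamma$ is large enough, where $a$ and $d$ are the diagonal entries.\smallskip

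\noindent\textbf{A long tube.} The entry bounds ask that a tube of radius $R$ about the geodesic from $0$ to $\infty$ be disjoint from its translates. They also ask that these translates be confined to a slab across the geodesic, whose length is of order $T$ with $T$ at most a small multiple of $R$. We obtain such groups by reflecting in the side faces of a right-angled polytope that surrounds the tube. The sum of $|ad|^{-n}$ is controlled from below by the Green function of the quotient, integrated along the tube. The Dirichlet principle bounds that integral below by a multiple of $T^3/R$. We take $R=10T$ and let $T$ grow.\smallskip

\noindent\textbf{Organization.} The notation and two conditions on $\Gamma$ are introduced in Section 2. Section 3 states the results and compares them with the standard examples. All proofs are in Section 4.

\section{Setup, notation and assumptions}

\subsection{The Lie-theoretic framework}

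\noindent\textbf{Borel Anosov subgroups.} Fix a Cartan decomposition $G=K\exp(\mathfrak a^+)K$. For $g\in G$, the vector $\mu(g)\in\mathfrak a^+$ is defined by $g\in K\exp(\mu(g))K$. Write $|g|$ for word length in a finitely generated group. A finitely generated subgroup $\Delta<G$ is \emph{Borel Anosov} if there is $\kappa>0$ such that
\begin{equation}\label{anosov}
\alpha(\mu(g))\ge\kappa|g|-1/\kappa\qquad\text{for all $g\in\Delta$ and all simple roots $\alpha$.}
\end{equation}
This is the definition used by \citet{KMO24}. It agrees with the original one by \citet{KLP17} and \citet{BPS19}. It implies that $\Delta$ is discrete.\smallskip

\noindent\textbf{Temperedness.} We quote two results of \citet[Section 1]{LWW24}. Neither is used in the construction of the examples.
\begin{itemize}
\item[(T1)] For a discrete subgroup $\Delta<G$ the following are equivalent: $\delta(\Delta)\le1$; the growth indicator $\psi_\Delta$ of \citet{Q02} satisfies $\psi_\Delta\le\rho$; $L^2(\Delta\backslash G)$ is tempered; the bottom of the $L^2$-spectrum of the Laplacian on $\Delta\backslash G/K$ is $\|\rho\|^2$.
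\item[(T2)] If $G$ is simple, has real rank at least two, and is not locally isomorphic to a group in (\ref{four}), then every Borel Anosov subgroup of $G$ has these properties.
\end{itemize}

\noindent\textbf{The group $\SL_3(\F)$.} From now on $\F\in\{\R,\C\}$ and $n=\dim_\R\F$. We regard $\SL_k(\F)$ as a real algebraic group, and Zariski density is meant in this sense. Let $\sigma_1\ge\sigma_2\ge\sigma_3$ be the singular values of $g\in\SL_3(\F)$. The simple roots are given by $\alpha_i(\mu(g))=\log(\sigma_i/\sigma_{i+1})$, and $\rho=n(\alpha_1+\alpha_2)$. Since $\sigma_1\sigma_2\sigma_3=1$, in terms of the operator norm we have
\begin{equation}\label{roots}
\begin{gathered}
\alpha_1(\mu(g))=\log\frac{\|g\|^2}{\|g^{-1}\|},\qquad
\alpha_2(\mu(g))=\alpha_1(\mu(g^{-1})),\\
\rho(\mu(g))=n\log\big(\|g\|\,\|g^{-1}\|\big).
\end{gathered}
\end{equation}

\subsection{Conditions $H_1$ and $H_2$}

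\noindent\textbf{Hyperbolic space.} Let $X=\F\times(0,\infty)$ be the upper half-space model of hyperbolic $(n+1)$-space, with base point $o=(0,1)$. The group $\SL_2(\F)$ acts on $X$ by isometries and on $\F\cup\{\infty\}$ by M\"obius transformations. We always write
\[
\gamma=\begin{pmatrix}a&b\\c&d\end{pmatrix},\qquad\text{so that}\qquad
2\cosh\dist(o,\gamma o)=|a|^2+|b|^2+|c|^2+|d|^2 .
\]

\noindent\textbf{Entry bounds.} A finitely generated group $\Gamma<\SL_2(\F)$ satisfies $H_1$ if there are $\kappa>0$ and $\Lambda\ge1$ such that, for every $\gamma\in\Gamma\setminus\{e\}$,
\begin{align}
&\dist(o,\gamma o)\ge\kappa|\gamma|-1/\kappa,\label{qi}\\
&\Lambda^{-1}\le|\gamma0|\le\Lambda,\qquad\Lambda^{-1}\le|\gamma\infty|\le\Lambda,\label{annulus}\\
&|d|\ge11\Lambda^2.\label{large}
\end{align}
Note that $\gamma0=b/d$, $\gamma\infty=a/c$ and $\gamma^{-1}\infty=-d/c$. So (\ref{annulus}), applied to $\gamma$ and $\gamma^{-1}$, shows that all four entries are nonzero and that
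\begin{equation}\label{ratios}
|b|\le\Lambda|d|,\qquad|c|\le\Lambda|d|,\qquad|a|\le\Lambda^2|d|.
\end{equation}

\noindent\textbf{A large series.} The group $\Gamma$ satisfies $H_2$ if
\[
Z(\Gamma):=\sum_{\gamma\in\Gamma\setminus\{e\}}|ad|^{-n}\ge3 .
\]

\noindent\textbf{The block embeddings.} Define homomorphisms $\iota_1,\iota_2:\SL_2(\F)\to\SL_3(\F)$ by
\[
\iota_1(\gamma)=\begin{pmatrix}a&b&0\\c&d&0\\0&0&1\end{pmatrix},\qquad
\iota_2(\gamma)=\begin{pmatrix}1&0&0\\0&d&c\\0&b&a\end{pmatrix}.
\]
They are conjugate under the permutation of the first and third coordinates. Let $\Delta_\Gamma$ be the group generated by $\iota_1(\Gamma)$ and $\iota_2(\Gamma)$.

\section{Main results}

\subsection{Zariski dense examples in $\SL_3(\C)$ and $\SL_3(\R)$}

Condition $H_1$ makes every term of $Z(\Gamma)$ small, while $H_2$ asks for a large sum. The two are nevertheless compatible.

\begin{proposition}\label{exist}
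Let $\F\in\{\R,\C\}$. There are Zariski dense subgroups $\Gamma<\SL_2(\F)$ that satisfy $H_1$ and have $Z(\Gamma)$ arbitrarily large. In particular, some of them satisfy $H_2$.
\end{proposition}

\begin{theorem}\label{main}
Let $\F\in\{\R,\C\}$, and assume that $\Gamma<\SL_2(\F)$ is Zariski dense and satisfies $H_1$ and $H_2$. Then $\Delta_\Gamma$ is isomorphic to $\Gamma*\Gamma$. It is a Zariski dense Borel Anosov subgroup of $\SL_3(\F)$, and
\[
\delta(\Delta_\Gamma)>1 .
\]
Hence both $\SL_3(\R)$ and $\SL_3(\C)$ contain Zariski dense Borel Anosov subgroups that are not tempered.
\end{theorem}

By (T1), the growth indicator of $\Delta_\Gamma$ exceeds $\rho$ in some direction, and the spectrum of the Laplacian on the associated locally symmetric space starts strictly below $\|\rho\|^2$.

\subsection{The remaining groups and the classification}

Each of the other two groups in (\ref{four}) contains a large rank one subgroup $H$, namely $\Sp(2,1)<\SL_3(\mathbb H)$ and $F_{4(-20)}<E_{6(-26)}$. That $L^2(G/H)$ is not tempered for these pairs is an instance of the criterion of \citet{BK15}. The only further observation we need is that the split torus of $H$ is regular in $G$. Cocompact lattices in $H$ exist by \citet{B63}.

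\begin{theorem}\label{rankone}
A cocompact lattice of $\Sp(2,1)$ is a Borel Anosov subgroup of $\SL_3(\mathbb H)$ with $\delta=5/4$. A cocompact lattice of $F_{4(-20)}$ is a Borel Anosov subgroup of $E_{6(-26)}$ with $\delta=11/8$.
\end{theorem}

Together with (T2), the two theorems decide the conjecture for every simple group.

\begin{corollary}\label{class}
Let $G$ be a connected simple real Lie group with finite center and real rank at least two. All Borel Anosov subgroups of $G$ are tempered if and only if the restricted root system of $G$ is not $A_2$.
\end{corollary}

\subsection{Discussion and examples}

The remarks in this subsection are not used in the proofs.\smallskip

\noindent\textbf{Examples on the threshold.} Cocompact lattices of $\SU(2,1)$ and of a block $\SL_2(\C)$ are Borel Anosov in $\SL_3(\C)$. Formula (\ref{ratio}) below gives $\delta=1$ for both. Deforming them does not help. By the vanishing theorems of \citet{W64} and \citet{R65}, the former are locally rigid, and the latter can locally only be conjugated and twisted by characters, which does not change $\delta$. Nor can a cocompact lattice of the block be a proper free factor of a Borel Anosov group. Indeed every plane in $\C^3$ meets the plane of the block, so no flag is transverse to the whole limit set. This is why we start from groups of infinite covolume, which lie below the threshold, and gain more in the free product than is lost in the factors.\smallskip

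\noindent\textbf{Free products.} General combination theorems for Anosov subgroups, based on ping-pong, are due to \citet{DKL19} and \citet{DK23}. Our Lemma \ref{norms} is a ping-pong argument of the same kind. We give it directly because we need explicit two-sided estimates of the norms. For $\F=\R$ the groups constructed below are free, and hence so is $\Delta_\Gamma$.\smallskip

\noindent\textbf{What remains open.} The restriction $n\le2$ enters through the boundedness of $\sinh^{n-1}r/\cosh r$ in Lemma \ref{lower}. For $n=4$ and $n=8$ this function grows exponentially and the estimate is too weak. We do not know whether $\SL_3(\mathbb H)$ or $E_{6(-26)}$ has a \emph{Zariski dense} non-tempered Borel Anosov subgroup. We also do not determine the supremum of $\delta$ over Borel Anosov subgroups of $\SL_3(\F)$.

\section{Proofs}

Let $L=\{0\}\times(0,\infty)\subset X$ be the geodesic from $0$ to $\infty$. For $x\in X$ let $r(x)=\dist(x,L)$, and let $s(x)$ be the logarithm of the Euclidean norm of $x$. The point of $L$ nearest to $x$ is $(0,e^{s(x)})$. In these coordinates
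\begin{equation}\label{cyl}
d\mathrm{vol}=\cosh r\,\sinh^{n-1}r\,dr\,ds\,d\theta,\qquad|\nabla s|=1/\cosh r,
\end{equation}
where $\theta$ ranges over the unit sphere of $\F$, which has total measure at most $2\pi$.

\subsection{Walls, polytopes and reflection groups}

Tile $X$ by regular right-angled pentagons if $n=1$, and by regular right-angled dodecahedra if $n=2$. Let $W$ be the reflection group of the tiling. Its \emph{walls} are the hyperplanes that contain a facet of a tile. They form a locally finite family, and two distinct walls are either orthogonal or disjoint.

Position the tiling so that one edge, of length $\ell$, lies on $L$ and has $o$ as an endpoint. The walls orthogonal to $L$ at the two ends of this edge generate a dihedral group. Hence all the hemispheres $\{s=j\ell\}$, $j\in\mathbb Z$, are walls.

Apply Selberg's lemma to the preimage in $\SL_2(\F)$ of the orientation-preserving subgroup of $W$. We get a torsion-free group $W_0<\SL_2(\F)$, which we identify with its image in $W$, of finite index $m$. The constants $C,C_0,C_1,\dots$ below are positive and depend only on the tiling and on $m$.

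The first lemma is the convexification argument of \citet{S78}; see also \citet{ALR01}. We include a proof.

\begin{lemma}\label{scott}
There is $C_0$ with the following property. If $N\subset X$ is nonempty, closed and convex, and $\dist(x,N)>C_0$, then some wall strictly separates $x$ from $N$.
\end{lemma}

\begin{proof}
Let $v$ be a unit tangent vector at a point $y$, and let $y_v(t)$, $t\ge0$, be its geodesic ray. The tiles are compact, so the ray crosses infinitely many walls transversally. By local finiteness, the distance from $y$ to these walls tends to infinity. The half-spaces beyond them contain the endpoint of the ray, and their visual diameters from $y$ tend to zero. So there are a time $t$ and an open half-space $U$ bounded by a wall such that $y_v(t)\in U$, $y\notin\overline U$, and $U$ is seen from $y$ within an angle $\pi/4$ of $v$.

For all unit tangent vectors $v'$ near $v$, the same $U$ contains $y_{v'}(t')$ for every $t'\ge t$, and $\overline U$ is seen within an angle $\pi/3$ of $v'$. Since $W$ acts cocompactly on the unit tangent bundle, we may take $t\le C_0$ for all vectors, with the angle $\pi/3$.

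Now let $y$ be the point of $N$ nearest to $x$, and let $v$ point from $y$ to $x$. Then $x\in U$. By convexity, every point of $N\setminus\{y\}$ is seen from $y$ at an angle at least $\pi/2$ from $v$. Hence $N\cap\overline U=\emptyset$.
\end{proof}

Fix a multiple $T\ge4$ of $\ell$, and put
\[
R=10T,\qquad\Lambda=e^{3T},\qquad\Sigma=\{|s|\le T\},\qquad N_t=\Sigma\cap\{r\le t\}.
\]
The set $N_R$ is compact and convex. Let $P$ be the intersection of all closed half-spaces that are bounded by walls and contain $N_R$. By Lemma \ref{scott},
\begin{equation}\label{sandwich}
N_R\subset P\subset N_{R+C_0}.
\end{equation}
Thus $P$ is a compact right-angled polytope. Two of its facets lie in the \emph{end walls} $\{s=\pm T\}$. We call the walls of its other facets \emph{side walls}. Let $P'$ be the intersection of the closed half-spaces that are bounded by side walls and contain $P$. Then $P=P'\cap\Sigma$.

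Let $W'$ be the group generated by the reflections in the side walls, and set
\[
\Gamma=W'\cap W_0,\qquad\text{so that}\qquad[W':\Gamma]\le m .
\]
We use two standard facts on reflection groups; see \citet[Chapters 4 and 6]{D08}.
\begin{itemize}
\item[(R1)] The right-angled polytope $P'$ is a strict fundamental domain for $W'$, and its translates form a locally finite tiling of $X$. For $\gamma\ne e$, the tile $\gamma P'$ lies beyond some side wall, that is, in the closed half-space opposite to $P'$.
\item[(R2)] In a Coxeter group, the word length of a subgroup generated by some of the standard generators is the restriction of the word length of the whole group.
\end{itemize}
For a side wall $\Pi$, let $D_\Pi$ be the ideal boundary of the closed half-space beyond $\Pi$.

\begin{lemma}\label{side}
Every side wall $\Pi$ is contained in $\{r\ge R,\ |s|\le3T\}$. The set $D_\Pi$ is a Euclidean disc (an interval if $n=1$) contained in $\{\Lambda^{-1}\le|z|\le\Lambda\}$. If its center is $z_0$, its radius is at most $|z_0|/\cosh R$.
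\end{lemma}

\begin{proof}
The wall $\Pi$ meets $\Sigma$ and misses the interior of $N_R$. If it meets an end wall, it does so orthogonally. Hence $r\ge R$ on $\Pi\cap\Sigma$. If $\Pi$ meets neither end wall, it lies in $\Sigma$ and the first claim follows.

If $\Pi$ meets an end wall, it is invariant under the reflection in that wall, which preserves $r$. Suppose that it meets both. Folding by the two reflections gives $r\ge R$ on all of $\Pi$. On the other hand $\Pi$ is then invariant under a translation along $L$, so it contains $L$, a contradiction. So $\Pi$ meets only one end wall, say $\{s=T\}$. Then $\Pi\subset\{s>-T\}$, and by symmetry $\Pi\subset\{s<3T\}$ and $r\ge R$ on $\Pi$.

It follows that $L$ lies on the same side of $\Pi$ as $o$, at distance at least $R$. Thus $D_\Pi$ contains neither $0$ nor $\infty$. It is therefore a disc on which $|z|$ attains its extreme values on the boundary, and these values lie in $[\Lambda^{-1},\Lambda]$. Finally, a hemisphere with center $z_0$ and radius $\varrho<|z_0|$ satisfies $\cosh\dist(\Pi,L)=|z_0|/\varrho$.
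\end{proof}

\begin{lemma}\label{H1}
The group $\Gamma$ satisfies $H_1$. Moreover, $\dist(L,\gamma L)\ge2R$ for every $\gamma\in\Gamma\setminus\{e\}$.
\end{lemma}

\begin{proof}
The group generated by the reflections in all facets of $P$ acts properly and cocompactly on $X$. By the \v Svarc--Milnor lemma and (R2), the orbit map of $W'$ is a quasi-isometric embedding. Since $\Gamma$ has finite index in $W'$, it is finitely generated and satisfies (\ref{qi}).

Let $\gamma\in\Gamma\setminus\{e\}$. By Lemma \ref{side}, the whole tube $\{r<R\}$ lies in the interior of $P'$. By (R1) it is disjoint from its image under $\gamma$, so $\dist(L,\gamma L)\ge2R$. Also by (R1), $\gamma L$ lies beyond a side wall $\Pi$. Hence $\gamma0,\gamma\infty\in D_\Pi$, which gives (\ref{annulus}) and then (\ref{ratios}).

Write $o_u=(0,e^u)=\diag(e^{u/2},e^{-u/2})\,o$. The formula for $\dist(o,\gamma o)$, applied to the product of $\gamma$ with two such diagonal matrices, gives
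\begin{equation}\label{twolines}
\cosh\dist(o_u,\gamma o_{u'})=|ad|\cosh p+|bc|\cosh q,
\end{equation}
where $p=u'-u+\log|a/d|$ and $q=u+u'+\log|c/b|$. Minimizing over $u$ and $u'$ yields $|ad|+|bc|\ge\cosh2R$. Since $ad-bc=1$, we get $|ad|\ge\sinh^2R$. By (\ref{ratios}),
\[
|d|\ge\Lambda^{-1}|ad|^{1/2}\ge e^{-3T}\sinh(10T)\ge11e^{6T},
\]
where the last step uses $T\ge4$. This is (\ref{large}).
\end{proof}

\begin{lemma}\label{dense}
The group $\Gamma$ is Zariski dense in $\SL_2(\F)$.
\end{lemma}

\begin{proof}
Let $z\in\F$ with $1\le|z|\le2$. The ray from $o$ to $z$ stays in $\Sigma$ and leaves the compact set $P$. So it crosses a side wall $\Pi$, and $z\in D_\Pi$. By Lemma \ref{side}, the diameter of $D_\Pi$ is less than $1/100$. In particular two such discs are disjoint, so $W'$ is infinite and its limit set is nonempty. The limit set is invariant under the reflection in $\Pi$, and therefore meets $D_\Pi$.

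Thus the limit set of $W'$, which is also that of $\Gamma$, comes within $1/100$ of every $z$ with $1\le|z|\le2$. It has more than two points, and for $\F=\C$ it lies in no circle or line.

If the Zariski closure of $\Gamma$ were proper, its identity component would be solvable or compact, or, for $\F=\C$, conjugate to $\SL_2(\R)$. That component contains a finite index subgroup of the discrete group $\Gamma$. The limit set would then have at most two points or, for $\F=\C$, lie in a circle or line.
\end{proof}

\subsection{Green function estimates}

The Green function $\mathcal G(x,y)$ of $X$ is a constant multiple of $\int_{\dist(x,y)}^\infty\sinh^{-n}t\,dt$. It is locally integrable, and
\begin{equation}\label{green}
\mathcal G(x,y)\le Ce^{-n\dist(x,y)}\qquad\text{if }\dist(x,y)\ge1 .
\end{equation}
Its relation to Poincar\'e series is classical; see \citet{S87}. For $\gamma\in\Gamma$ put
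\[
I(\gamma)=\int_{N_1}\int_{N_1}\mathcal G(x,\gamma y)\,dx\,dy .
\]
Let $\omega$ be the volume of the tube $\{r\le1\}$ per unit length in $s$.

\begin{lemma}\label{lower}
We have
\[
\sum_{\gamma\in\Gamma}I(\gamma)\ge\frac{\omega^2T^3}{4\pi m(R+C_0)} .
\]
\end{lemma}

\begin{proof}
The quotient $M=\Gamma\backslash X$ is a complete hyperbolic manifold. By Lemma \ref{H1}, the set $N_1$ embeds in $M$. Let $\nu\in L^2(M)$ be the indicator function of its image, and let $\mathcal L\ge0$ be the Laplacian of $M$. The heat kernel of $M$ is the sum over $\Gamma$ of the translates of the heat kernel of $X$, and $\mathcal G$ is the time integral of the latter. Hence
\[
\sum_{\gamma\in\Gamma}I(\gamma)=\int_0^\infty\langle\nu,e^{-t\mathcal L}\nu\rangle\,dt=\int_{[0,\infty)}\lambda^{-1}\,dE_\nu(\lambda),
\]
where $E_\nu$ is the spectral measure of $\nu$. We may assume that this quantity is finite. The spectral theorem and the Cauchy--Schwarz inequality then give the Dirichlet principle: for every compactly supported Lipschitz function $\Phi$ on $M$,
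\begin{equation}\label{dirichlet}
\langle\Phi,\nu\rangle^2\le\Big(\int_M|\nabla\Phi|^2\Big)\sum_{\gamma\in\Gamma}I(\gamma).
\end{equation}

Let $\varphi=\max(T-|s|,0)$, a Lipschitz function on $X$ that vanishes outside $\Sigma$. Define $\Phi(\gamma x)=\varphi(x)$ for $x\in P'$ and $\gamma\in W'$. By (R1), this is a well-defined, $W'$-invariant Lipschitz function on $X$. On $P'$ it is supported in $P'\cap\Sigma=P$. So it descends to a compactly supported function on $M$. Since $N_1\subset P'$,
\[
\langle\Phi,\nu\rangle=\int_{N_1}\varphi=\omega T^2 .
\]
By (\ref{cyl}) and (\ref{sandwich}),
\[
\int_M|\nabla\Phi|^2\le m\int_P|\nabla\varphi|^2\le m\cdot2T\cdot2\pi\int_0^{R+C_0}\frac{\sinh^{n-1}r}{\cosh r}\,dr\le4\pi mT(R+C_0),
\]
because the integrand is at most $1$ for $n\in\{1,2\}$. Insert these two bounds in (\ref{dirichlet}).
\end{proof}

\begin{lemma}\label{upper}
There is $C_1$ such that $I(e)\le C_1T$ and $I(\gamma)\le C_1|ad|^{-n}$ for all $\gamma\in\Gamma\setminus\{e\}$.
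\end{lemma}

\begin{proof}
Since $\dist(x,y)\ge|s(x)-s(y)|$, local integrability and (\ref{green}) show that $\int_{N_1}\mathcal G(x,y)\,dy$ is bounded by a constant, uniformly in $x$ and $T$. The volume of $N_1$ is $2\omega T$, which gives the first bound.

Let $\gamma\ne e$ and $x,y\in N_1$, and put $u=s(x)$, $u'=s(y)$. Then
\[
\dist(x,\gamma y)\ge\dist(o_u,\gamma o_{u'})-2\ge2R-2\ge1 .
\]
We have $|bc|\ge|ad|-1\ge|ad|/2$. So (\ref{twolines}) gives
\[
e^{\dist(o_u,\gamma o_{u'})}\ge\tfrac12|ad|(\cosh p+\cosh q)\ge|ad|(\cosh p\cosh q)^{1/2}.
\]
The change of variables $(u,u')\mapsto(p,q)$ has Jacobian of absolute value $2$. By (\ref{green}),
\[
I(\gamma)\le\tfrac12Ce^{2n}\omega^2|ad|^{-n}\int_{\R^2}(\cosh p\cosh q)^{-n/2}\,dp\,dq ,
\]
and the last integral is finite.
\end{proof}

\subsection{Norms of words}

In this subsection $\Gamma$ is any group satisfying $H_1$. A \emph{reduced word} with $k\ge1$ letters is a product
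\begin{equation}\label{word}
g=\iota_{j_k}(\gamma_k)\cdots\iota_{j_1}(\gamma_1),\qquad\gamma_i\in\Gamma\setminus\{e\},\quad j_i\in\{1,2\},\quad j_{i+1}\ne j_i .
\end{equation}
Let $a_i$ and $d_i$ be the upper left and lower right entries of $\gamma_i$.

\begin{lemma}\label{norms}
Put $B=48\Lambda^2$. Every reduced word satisfies
\begin{align}
\prod_{i=1}^k\tfrac34|d_i|&\le\|g\|\le B\prod_{i=1}^k\tfrac54|d_i|,\label{ng}\\
\prod_{i=1}^k\tfrac34|a_i|&\le\|g^{-1}\|\le B\prod_{i=1}^k\tfrac54|a_i|.\label{nginv}
\end{align}
\end{lemma}

\begin{proof}
Consider the cones
\begin{align*}
V_1&=\{v\in\F^3:\ |v_1|\le|v_2|/(4\Lambda),\ |v_3|\le2\Lambda|v_2|\},\\
V_2&=\{v\in\F^3:\ |v_3|\le|v_2|/(4\Lambda),\ |v_1|\le2\Lambda|v_2|\}.
\end{align*}
Let $v\in V_1$, $\gamma\in\Gamma\setminus\{e\}$ and
\[
w=\iota_1(\gamma)v=(av_1+bv_2,\ cv_1+dv_2,\ v_3).
\]
Since $|c|\le\Lambda|d|$,
\begin{equation}\label{step}
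\tfrac34|d|\,|v_2|\le|w_2|\le\tfrac54|d|\,|v_2| .
\end{equation}
By (\ref{ratios}), (\ref{large}) and (\ref{step}),
\[
|w_1|\le\tfrac54\Lambda|d|\,|v_2|\le2\Lambda|w_2|,\qquad
|w_3|\le2\Lambda|v_2|\le\frac{8\Lambda}{3|d|}|w_2|\le\frac{|w_2|}{4\Lambda}.
\]
So $\iota_1(\gamma)$ maps $V_1$ into $V_2$. Exchanging the first and third coordinates, we see that $\iota_2(\gamma)$ maps $V_2$ into $V_1$, again with (\ref{step}).

By induction, if $v\in V_1\cap V_2$ and $v_2=1$, then $gv\in V_1\cup V_2$ and
\[
\prod_i\tfrac34|d_i|\le|(gv)_2|\le\prod_i\tfrac54|d_i| .
\]
Let $e_1,e_2,e_3$ be the standard basis. Taking $v=e_2$ gives the lower bound in (\ref{ng}). The vectors $e_2$, $e_2+e_1/(4\Lambda)$ and $e_2+e_3/(4\Lambda)$ all lie in $V_1\cap V_2$. So every coordinate of their images has modulus at most $2\Lambda\prod_i\frac54|d_i|$. Taking differences, every entry of $g$ has modulus at most $16\Lambda^2\prod_i\frac54|d_i|$. This gives the upper bound in (\ref{ng}).

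Finally, $g^{-1}$ is a reduced word with letters $\gamma_i^{-1}$, whose lower right entries are the $a_i$. So (\ref{nginv}) follows from (\ref{ng}).
\end{proof}

\subsection{Proof of Proposition \ref{exist}}

Let $\Gamma$ be the group of Subsection 4.1. It satisfies $H_1$ by Lemma \ref{H1} and is Zariski dense by Lemma \ref{dense}. Lemmas \ref{lower} and \ref{upper} give
\[
Z(\Gamma)\ge\frac{\omega^2T^3}{4\pi mC_1(10T+C_0)}-T .
\]
The constants do not depend on $T$, so the right-hand side tends to infinity with $T$.\hfill$\Box$

\subsection{Proof of Theorem \ref{main}}

By (\ref{ng}) and (\ref{large}), every reduced word has norm greater than $1$, so it is not the identity. Hence $\Delta_\Gamma$ is the free product of $\iota_1(\Gamma)$ and $\iota_2(\Gamma)$. Generate it by the images of a finite generating set of $\Gamma$. The word (\ref{word}) then has length $|g|=\sum_i|\gamma_i|$.

We next prove (\ref{anosov}). By (\ref{roots}), Lemma \ref{norms} and (\ref{ratios}),
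\[
\alpha_1(\mu(g))\ge\sum_{i=1}^k\log\frac{9|d_i|^2}{20|a_i|}-\log B\ge\sum_{i=1}^k\log\frac{9|d_i|}{20\Lambda^2}-\log B .
\]
Each term of the last sum is at least $\log4$, by (\ref{large}). Moreover (\ref{ratios}) gives $e^{\dist(o,\gamma_io)}\le4\Lambda^4|d_i|^2$. So by (\ref{qi}) the $i$th term is also at least $\frac12\kappa|\gamma_i|-B'$, where $B'$ depends only on $\kappa$ and $\Lambda$. Together these two bounds show that the $i$th term is at least $\kappa'|\gamma_i|$, for some $\kappa'>0$ depending only on $\kappa$ and $\Lambda$. Therefore
\[
\alpha_1(\mu(g))\ge\kappa'|g|-\log B .
\]
Applying this to $g^{-1}$ gives the same bound for $\alpha_2$. Thus $\Delta_\Gamma$ is Borel Anosov.

We turn to the exponent. For $t\ge1$ let
\[
Z_t=\sum_{\gamma\in\Gamma\setminus\{e\}}\big(\tfrac{25}{16}|ad|\big)^{-nt}.
\]
By $H_2$ and $n\le2$, we have $Z_1\ge3(16/25)^2>1$. Each term increases as $t$ decreases to $1$, so by monotone convergence there is $t>1$ with $Z_t>1$. By (\ref{roots}) and Lemma \ref{norms},
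\[
e^{-t\rho(\mu(g))}\ge B^{-2nt}\prod_{i=1}^k\big(\tfrac{25}{16}|a_id_i|\big)^{-nt}.
\]
Distinct reduced words are distinct elements of $\Delta_\Gamma$. Summing over the words with $j_1=1$ we obtain
\[
\sum_{g\in\Delta_\Gamma}e^{-t\rho(\mu(g))}\ge B^{-2nt}\sum_{k\ge1}Z_t^{\,k}=\infty .
\]
Hence $\delta(\Delta_\Gamma)\ge t>1$.

The Zariski closure of $\Delta_\Gamma$ contains $\iota_1(\SL_2(\F))$ and $\iota_2(\SL_2(\F))$, and these two subgroups generate $\SL_3(\F)$. The last assertion of the theorem follows from Proposition \ref{exist} and (T1).\hfill$\Box$

\subsection{Proof of Theorem \ref{rankone} and Corollary \ref{class}}

Let $H<G$ be a connected simple subgroup of real rank one, and choose compatible Cartan decompositions of $H$ and $G$. Let $Y$ span the Cartan subspace of $H$, and assume that no restricted root of $G$ vanishes on $Y$. Choose the positive chambers so that they contain $Y$. Then $\mu(h)=\tau(h)Y$ for $h\in H$, where $\tau(h)\ge0$ is proportional to the displacement of the base point in the symmetric space of $H$.

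Let $\Delta$ be a cocompact lattice of $H$. By the \v Svarc--Milnor lemma, $\tau$ is comparable to word length on $\Delta$, up to an additive constant. So (\ref{anosov}) holds. The number of $h\in\Delta$ with $\tau(h)\le t$ is comparable to the volume of the corresponding ball, that is, to $e^{2\rho_H(Y)t}$, where $\rho_H$ is the half sum for $H$. Hence
\begin{equation}\label{ratio}
\delta(\Delta)=\frac{2\rho_H(Y)}{\rho(Y)} .
\end{equation}

Realize $\Sp(2,1)<\SL_3(\mathbb H)$ as the unitary group of the form $\bar x_1y_3+\bar x_2y_2+\bar x_3y_1$, and take $Y=\diag(1,0,-1)$. The three positive roots of $G$ take the values $1,1,2$ on $Y$, and each has multiplicity $4$. So no root vanishes on $Y$, and $\rho(Y)=8$. The positive roots of $H$ take the values $1$ and $2$, with multiplicities $4$ and $3$. So $2\rho_H(Y)=10$ and $\delta=5/4$.

For the symmetric pair $F_{4(-20)}<E_{6(-26)}$ we have $\mathfrak g=\mathfrak h\oplus V$, where $V$ is the $26$-dimensional representation of $H$. Under the subalgebra $\mathfrak{so}(8,1)\subset\mathfrak h$,
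\[
\mathfrak h=\mathfrak{so}(8,1)\oplus S,\qquad V=\R\oplus\R^{8,1}\oplus S,
\]
with $S$ the $16$-dimensional spin representation. Take a hyperbolic element $Y\in\mathfrak{so}(8,1)$ whose nonzero eigenvalues on $\R^{8,1}$ are $\pm2$. Its positive eigenvalues are $2$ with multiplicity $7$ on $\mathfrak{so}(8,1)$, $2$ with multiplicity $1$ on $\R^{8,1}$, and $1$ with multiplicity $8$ on $S$. Hence $2\rho_H(Y)=14+8=22$. On $\mathfrak g$, the positive eigenvalues of $\ad Y$ are $1$ with multiplicity $16$ and $2$ with multiplicity $8$. Their total multiplicity is $24$, which is the dimension of the sum of the three positive root spaces of $G$. So no root vanishes on $Y$, and $\rho(Y)=16$. Thus $\delta=11/8$, and Theorem \ref{rankone} is proved.

For Corollary \ref{class}, suppose first that the restricted root system is not $A_2$. Then (T2) applies. Otherwise $G$ has the same adjoint group as one of the groups in (\ref{four}). Take the subgroup given by Theorem \ref{main} or Theorem \ref{rankone}, project it to the adjoint group, and take the preimage in $G$. Both projections have finite kernel and preserve the Cartan projection. So (\ref{anosov}) and the value of $\delta$ are unchanged, and by (T1) the resulting subgroup is not tempered.\hfill$\Box$

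\end{document}
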